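\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Den}{Den}
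\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Periodicity of ideals of minors over generalized Golod rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any Golod homomorphic image of a complete intersection, the ideals of minors in the minimal free resolution of a module of infinite complexity are eventually periodic. A period can be read off from the Poincar\'e series of the residue field. The result extends to generalized Golod rings under a condition on the homotopy Lie algebra. When the Poincar\'e series has no pole at $1$, that condition is not needed, and the ideals of minors become the powers of a single ideal. We also construct rings over which all ideals of minors are eventually periodic with a common period that cannot be taken to be $2$. This answers a question of Brown, Dao, and Sridhar.
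\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a finitely generated module over a local ring $(R,\m,k)$, and let $\I^r_n(M)$ be the ideal of $r\times r$ minors of the $n$th differential in its minimal free resolution. Over a hypersurface these ideals eventually repeat with period $2$, because the resolution does \cite{Eis80}. Brown, Dao, and Sridhar discovered that they also do so over all complete intersections and all Golod rings \cite[Theorems 1.2 and 1.3]{BDS}. Puthenpurakal gave a shorter proof for complete intersections \cite{Put}. Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy obtained the same conclusion for fiber products and, in residue characteristic other than $2$, for Artinian stretched Gorenstein rings \cite{CDDJK}. On the other hand, examples of Gasharov and Peeva \cite{GP} show that periodicity fails in general; see \cite[\S5]{BDS}.

Complete intersections and Golod rings belong to one larger class. Let $\pi^*(R)$ be the homotopy Lie algebra of $R$. Following Avramov \cite{Avr94}, we call $R$ \emph{generalized Golod} if $\pi^{>m}(R)$ is a free Lie algebra for some $m$. We always take the least such $m\ge2$. The basic examples are the rings whose completion is the image of a complete intersection under a Golod homomorphism, and for these $m=2$ \cite{Avr86,Avr94}. Write $\varepsilon_i=\dim_k\pi^i(R)$, let $P^R_k(t)$ be the Poincar\'e series of $k$, and set
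\[
\Den_R(t)=\frac{1}{P^R_k(t)}\prod_{i\le m,\ i\text{ odd}}(1+t^i)^{\varepsilon_i}.
\]
This is a polynomial. Let $p(R)$ be the least common multiple of the orders of the roots of unity among its zeros, with $p(R)=1$ if there are none.

Periodicity of ideals of minors can fail over generalized Golod rings, even when $m=2$. Our main result confines the failure to modules of finite complexity, that is, to modules whose Betti numbers are bounded by a polynomial.

\begin{thm}[see Lemma~\ref{lem:star} and Theorem~\ref{thm:main}]\label{intro1}
Let $R$ be a Golod homomorphic image of a complete intersection or, more generally, a generalized Golod ring satisfying the following condition:
\begin{itemize}
\item[$(*)$] no nonzero element of $\pi^*(R)$ of odd degree at least $3$ commutes with $\pi^j(R)$ for all $j\gg0$.
\end{itemize}
If $M$ is an $R$-module of infinite complexity and $r\ge1$, then
\[
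\I^r_n(M)=\I^r_{n+p(R)}(M)\qquad\text{for } n\gg0.
\]
\end{thm}

Neither the hypothesis on $M$ nor the generalized Golod hypothesis can be removed (Example~\ref{ex:sharp}). Our second result applies to all modules and does not require $(*)$.

\begin{thm}[see Theorems~\ref{thm:powers} and~\ref{thm:deform}]\label{intro2}
Let $Q$ be a generalized Golod ring such that $P^Q_k(t)$ has no pole at $t=1$.
\begin{enumerate}
\item For every $Q$-module $M$ of infinite projective dimension, there is an ideal $\fb$ such that, for each $r\ge1$, we have $\I^r_n(M)=\fb^r$ for $n\gg0$.
\item If $R$ is the quotient of $Q$ by a regular sequence, then for every $R$-module $M$ and each $r\ge1$, we have $\I^r_n(M)=\I^r_{n+2}(M)$ for $n\gg0$.
\end{enumerate}
\end{thm}

One may take $Q$ to be regular, or Golod and not a hypersurface. Theorem~\ref{intro2} therefore contains both eventual periodicity theorems of \cite{BDS}. It also covers rings of small codepth and most compressed Gorenstein rings (Corollary~\ref{cor:classes}).

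Periods greater than $2$ do occur. Brown, Dao, and Sridhar ask whether some ring has a common eventual period for the ideals of minors of all of its modules without having period $2$ \cite[Question 1.6]{BDS}. We use Theorem~\ref{intro1} to show that the answer is yes.

\begin{thm}[see Theorem~\ref{thm:higher}]\label{intro3}
Let $k$ be a field of characteristic $q>0$, and let
\[
R=\frac{k[[x,y,z,w_1,w_2]]}{(z^2,\ xw_1-zw_2,\ yw_1-zw_1,\ xw_2,\ yw_2)+(w_1,w_2)^2}.
\]
The ideals of minors of every $R$-module are eventually $2q$-periodic, and there is an $R$-module whose ideals of $1\times1$ minors are not eventually $2$-periodic.
\end{thm}

We have not settled the following question. Remark~\ref{rem:period} relates its first part to the behavior of bounded Betti sequences.

\begin{question}
In Theorem~\ref{intro1}, can $p(R)$ always be replaced by $2$? Can $(*)$ be omitted?
\end{question}

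Our proofs require no explicit description of the resolution. We lift the action of $\pi^{\ge2}(R)$ on $\Ext_R(M,k)$ to operators on the resolution. These are the components of the Atiyah class \cite{BF,BI}, and they generalize Eisenbud's operators. They are chain maps only modulo an ideal $\fa$ that is independent of $M$. As in \cite{BDS,Put}, an operator that is injective on $\Ext_R(M,k)$ gives a containment of ideals of minors, but here there is an error term involving $\fa$. The two main steps are to find injective operators and to show that exponential growth of the Betti numbers absorbs the error.

In \S\ref{sec:operators} we construct the operators, and in \S\ref{sec:modules} we study modules over the Ext algebra. Theorems~\ref{intro1} and~\ref{intro2} are proved in \S\ref{sec:periodicity}. Counterexamples and Theorem~\ref{intro3} occupy \S\ref{sec:examples}, and \S\ref{sec:applications} contains applications.

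\section*{Notation and Conventions}
\begin{enumerate}
\item Local rings are commutative and Noetherian, and modules over them are finitely generated.
\item We set $\I^0_n(M)=R$. As in \cite{BDS}, when $M$ has finite projective dimension we set $\I^r_n(M)=R$ for $n\gg0$.
\item Modules over subalgebras of $\Ext_R(k,k)$ are graded left modules, bounded below and finite dimensional in each degree. Their submodules are graded. The Hilbert series of $N$ is written $N(t)$. We call $N$ \emph{polynomially bounded} if $\dim_kN^n$ is bounded by a polynomial in $n$.
\item Let $R\to R'$ be a flat local map such that $\m R'$ is the maximal ideal. It preserves Betti numbers, it extends scalars on $\pi^*$, and equalities between ideals of minors may be checked over $R'$. In proving Theorems~\ref{intro1} and~\ref{intro2}, we may therefore assume that the rings are complete with infinite residue field.
\end{enumerate}

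\section{Generalized Eisenbud operators}\label{sec:operators}

Modules over complete intersections have finite complexity, and a complete intersection whose Poincar\'e series has no pole at $1$ is regular. So for complete intersections, Theorem~\ref{intro1} is vacuous and Theorem~\ref{intro2} is contained in \cite[Theorem 1.2]{BDS}. Throughout \S\S\ref{sec:operators}--\ref{sec:periodicity}, we assume that $R$ is a complete generalized Golod ring with infinite residue field, and that it is not a complete intersection. Write $\pi=\pi^*(R)$ and $p=p(R)$.

\subsection{Subalgebras of the Ext algebra}

The algebra $E=\Ext_R(k,k)$ is the universal enveloping algebra of $\pi$; see \cite[\S10]{Avr98}. Let $T\subseteq E$ be the subalgebra generated by $\pi^{>m}$, and let $U$ be the subalgebra generated by $T$ and the elements of $\pi$ of even degree.

By hypothesis, $T$ is the tensor algebra on a graded vector space $V$ concentrated in degrees greater than $m$. We have $V^{i}=\pi^{i}$ for $i=m+1,m+2$. Both spaces are nonzero, by Halperin's theorem that no deviation of a ring vanishes unless the ring is a complete intersection \cite{Hal}.

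Set $\Pi(t)=\prod_{i\le m,\ i\text{ even}}(1-t^i)^{\varepsilon_i}$. The Poincar\'e--Birkhoff--Witt theorem gives the following facts.
\begin{enumerate}[(i)]
\item $E$ is a free left $U$-module of finite rank. The algebra $U$ is free over $T$ on either side, with a basis whose generating series is $1/\Pi(t)$.
\item The ideal $T^{>0}U$ is two-sided, and $P=U/T^{>0}U$ is the enveloping algebra of a finite dimensional Lie algebra concentrated in even degrees. It has a filtration whose associated graded ring is a polynomial ring. Hence $P$ is Noetherian, and every finitely generated $P$-module is polynomially bounded, with Hilbert series in $\Pi(t)^{-1}\Z[t^{\pm1}]$.
\item $\Den_R(t)=1/U(t)=\Pi(t)(1-V(t))$.
\end{enumerate}

\begin{lem}\label{lem:star}
If $m=2$, then $(*)$ holds.
\end{lem}

\begin{proof}
Choose free generators $y$ and $y'$ of $T$ of degrees $4$ and $3$. Order the words of each degree lexicographically, with $y$ the largest letter. The element $v_i=(\operatorname{ad}y)^iy'$ of $\pi^{4i+3}$ has leading word $y^iy'$.

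Suppose that a nonzero $u\in\pi^j$ commutes with $v_i$, where $3\le j\le 4i$. Then $u\in T$ and $uv_i=\pm v_iu$. Comparing leading words shows that the leading word of $u$ is both an initial and a final segment of $y^iy'$. This is impossible.
\end{proof}

\subsection{Lifting the action of the homotopy Lie algebra}

Write $R=S/I$, where $(S,\n)$ is regular and $I\subseteq\n^2$. Let $A=S[Z]\xrightarrow{\simeq}R$ be a minimal model \cite[\S7.2]{Avr98}. Thus $A$ is a dg algebra that is free and strictly graded-commutative on a set $Z$ of variables of positive degree, finitely many in each degree, and $\partial Z\subseteq(\n+(Z))^2$.

For $z\in Z$, the quotient of $A$ by $\n$, by $z^2$, and by the other variables is an extension of dg $A$-modules
\begin{equation}\label{eq:extension}
0\to kz\to k\oplus kz\to k\to0.
\end{equation}
Denote its class by $\zeta_z\in\Ext_A^{|z|+1}(k,k)=E^{|z|+1}$. We use the standard description of $\pi$ in terms of a minimal model; see \cite[Theorem 4.2]{Avr84} and \cite[Proposition 7.2.9 and \S10.2]{Avr98}. It says that the classes $\zeta_z$ form a basis of $\pi^{\ge2}$, and that the Lie structure is dual to the quadratic part of the differential of $k[Z]$. In particular, if $|y|\ne|v|$, then the coefficient of $\zeta_w$ in $[\zeta_y,\zeta_v]$ is the residue of the coefficient of $yv$ in $\partial w$, up to a sign depending only on degrees.

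In the dg algebra $R[Z]=R\otimes_SA$, the ideal $(Z)$ is closed under $\partial$. We may therefore write $\partial=\partial_1+\partial_2+\cdots$, where the derivation $\partial_j$ sends each variable to a form of degree $j$ in the variables. Define $a_{yz}\in\m$ by
\[
\partial_1y=\sum_{|z|=|y|-1}a_{yz}\,z.
\]

\begin{dfn}
Let $\fa\subseteq R$ be the ideal generated by the elements $a_{yz}$ with $|z|\ge m$.
\end{dfn}

Let $M$ be an $R$-module with minimal free resolution $(F,d)$. Set $D^n=\Hom_R(F_n,R)$, and let $\delta_n\colon D^{n-1}\to D^n$ be the transpose of $d_n$. Then $D\otimes_Rk=\Ext_R(M,k)$ is a left $E$-module.

\begin{prop}\label{prop:operators}
For each $z\in Z$, there is an $R$-linear map $\theta_z\colon D\to D$ of degree $s=|z|+1$ with the following properties.
\begin{enumerate}
\item On $\Ext^n_R(M,k)$ it induces multiplication by $\zeta_z$, up to a sign depending only on $n$ and $s$.
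\item $\delta\theta_z-(-1)^s\theta_z\delta=-\sum_{|y|=s}a_{yz}\theta_y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be a minimal semifree resolution of $M$ over $A$. Then $R\otimes_AG$ is a minimal free resolution of $M$ over $R$, and we identify it with $F$. As a graded $R[Z]$-module, $R\otimes_SG=R[Z]\otimes_RF$. Define maps $t_z\colon F\to F$ by
\[
\partial g\equiv dg+\sum_z z\otimes t_zg \pmod{(Z)^2}\qquad\text{for } g\in F.
\]
The coefficient of $z$ in the equation $\partial^2g=0$ gives
\[
t_zd+(-1)^{|z|}dt_z+\sum_ya_{yz}t_y=0.
\]
Thus the transposes $\theta_z$ of the maps $t_z$ satisfy (2). Now apply $\Hom_A(G,-)$ to \eqref{eq:extension}. The connecting homomorphism sends $x\in\Hom_A(G,k)=\Hom_R(F,k)$ to $\pm x\circ t_z$, which proves (1).
\end{proof}

\begin{lem}\label{lem:lift}
Let $u\in T^s$, or assume $(*)$ and let $u\in U^s$. For each $n$, there is a map $\theta\colon D\to D$ of degree $s$ that induces multiplication by $u$ on $\Ext_R^n(M,k)$ and satisfies $\delta\theta\equiv(-1)^s\theta\delta\pmod{\fa}$.
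\end{lem}

\begin{proof}
The algebra $T$ is generated by the $\zeta_z$ with $|z|\ge m$, and the corresponding $\theta_z$ commute with $\delta$, in the graded sense, modulo $\fa$. So for $u\in T^s$, a linear combination of products of these operators will do. To treat $U$, it suffices to show that $a_{yz}\in\fa$ whenever $|z|$ is odd and less than $m$.

Fix such a $z$, and let $v,w$ be variables with $|v|>m$ and $|w|=|z|+|v|+2$. For $|y|=|z|+1$, let $c^w_{yv}\in R$ be the coefficient of $yv$ in $\partial_2w$. Modulo $\fa$, the derivation $\partial_1$ kills every variable of degree greater than $m$. The identity $\partial_1\partial_2+\partial_2\partial_1=0$ thus gives $\partial_1\partial_2w\equiv0$. Taking the coefficient of $zv$, we obtain
\[
\sum_{|y|=|z|+1}c^w_{yv}\,a_{yz}\in\fa\qquad\text{for all such } v,w.
\]
Consider the matrix $(c^w_{yv})$, with columns indexed by $y$ and rows by the pairs $(v,w)$. A nonzero vector in its kernel modulo $\m$ would give a nonzero element of $\pi^{|z|+2}$ commuting with $\pi^{>m+1}$, contrary to $(*)$. Hence some maximal minor of the matrix is a unit, and every $a_{yz}$ lies in $\fa$.
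\end{proof}

\section{Modules over the Ext algebra}\label{sec:modules}

\subsection{Admissible modules}

For a $U$-module $N$, set $H_i(N)=\Tor_i^T(k,N)\cong\Tor_i^U(P,N)$. This is a $P$-module, it vanishes for $i\ge2$, and there is an exact sequence
\begin{equation}\label{eq:four}
0\to H_1(N)\to V\otimes_kN\to N\to H_0(N)\to0.
\end{equation}
We call $N$ \emph{admissible} if $H_0(N)$ and $H_1(N)$ are finitely generated over $P$.

The next lemma is a form of the coherence and rationality theorems of Backelin--Roos \cite{BR} and Avramov \cite{Avr94}; see also \cite{IMT}. We include a proof of the version we need.

\begin{lem}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item Admissible modules are finitely generated. They are closed under finitely generated submodules, kernels, cokernels, and extensions.
\item For every $R$-module $M$, the module $\Ext_R(M,k)$ is admissible. In particular, $k$ is admissible, so $V=H_1(k)$ is polynomially bounded.
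\item If $N$ is admissible, then $\Den_R(t)N(t)\in\Z[t^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Nakayama's Lemma, $N$ is finitely generated over $U$ if and only if $H_0(N)$ is finitely generated over $P$. The functor $H_1$ is left exact and $P$ is Noetherian, so finitely generated submodules of admissible modules are admissible. This applies to the image of any map between admissible modules. Moreover, if two terms of a short exact sequence are admissible, then so is the third. This proves (1).

The module $E$ is admissible, being free of finite rank over $U$. By (1) and induction on length, $\Ext_R(X,k)$ is admissible for every complex $X$ whose total homology has finite length. Let $K$ be the Koszul complex on a minimal generating set of $\m$, of size $e$, and let $F$ be the minimal free resolution of $M$. Consider the natural maps of minimal complexes
\[
F\to K\otimes_R F\to\Sigma^eF.
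\]
In each degree, the first is split injective and the second is split surjective. Hence $\Ext_R(M,k)$ is a quotient of the admissible module $\Ext_R(K\otimes_RF,k)$ and, up to a shift, also a submodule of it. Now (2) follows from (1).

Finally, \eqref{eq:four} gives
\begin{equation}\label{eq:euler}
(1-V(t))N(t)=H_0(N)(t)-H_1(N)(t),
\end{equation}
and multiplying by $\Pi(t)$ proves (3).
\end{proof}

\subsection{Polynomial growth}

\begin{lem}\label{lem:quasi}
Let $Y$ be admissible and polynomially bounded, and let $\nu=\deg\Den_R$. Then $(1-t^p)^\nu Y(t)\in\Z[t^{\pm1}]$. In particular, $\dim Y^n$ is eventually a polynomial function on each residue class modulo $p$. If $P^R_k(t)$ has no pole at $1$, then $Y$ is finite dimensional.
\end{lem}

\begin{proof}
The nonzero poles of $Y(t)$ are zeros of $\Den_R(t)$, which has integer coefficients and constant term $1$. Their inverses form a Galois-stable set of algebraic integers of absolute value at most $1$. By Kronecker's theorem they are roots of unity, which proves the first claim. If $P^R_k(t)$ has no pole at $1$, then $\Den_R(1)\ne0$, so $Y(t)$ remains bounded as $t\to1^-$.
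\end{proof}

\begin{prop}\label{prop:pol}
Every admissible module $N$ has a largest polynomially bounded submodule $N_\pol$. It is Noetherian, and $(N/N_\pol)_\pol=0$.
\end{prop}

\begin{proof}
It suffices to prove the ascending chain condition for finitely generated, polynomially bounded submodules of $N$. If $Y\neq0$ is such a submodule, Lemma~\ref{lem:quasi} gives
\[
Y(t)\sim e(Y)(1-t)^{-d(Y)}\qquad\text{as } t\to1^-,
\]
where $d(Y)\ge0$ is an integer and $e(Y)$ is a positive element of $p^{-\nu}\Z$.

Suppose that $0\ne Y_1\subsetneq Y_2\subsetneq\cdots$ is an infinite chain of such submodules. The $H_1(Y_i)$ form an ascending chain in the Noetherian module $H_1(N)$. After discarding finitely many terms, we may assume that they are all equal. For $0<t<1$, equations \eqref{eq:euler} and \eqref{eq:four} give
\[
(V(t)-1)\,Y_i(t)\le H_1(Y_i)(t)=H_1(Y_1)(t)\le V(t)\,Y_1(t).
\]
For $t$ near $1$ we have $V(t)\ge t^{m+1}+t^{m+2}\ge3/2$, and hence $Y_1(t)\le Y_i(t)\le3Y_1(t)$. So the numbers $d(Y_i)$ have a common value $d$, and the $e(Y_i)$ are bounded. After discarding further terms, the $e(Y_i)$ are equal as well.

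The modules $Y_i/Y_1$ with $i\ge2$ now form a chain of the same kind in the admissible module $N/Y_1$, and $d(Y_i/Y_1)<d$. Repeating the argument produces an infinite decreasing sequence of nonnegative integers, which is absurd.
\end{proof}

\subsection{Exponential growth}

For $N=\Ext_R(M,k)$, the dichotomy in part (1) of the next lemma is due to Sun \cite{Sun}. We also need the uniform statement in part (2).

\begin{lem}\label{lem:growth}
Let $N$ be admissible.
\begin{enumerate}
\item If $N$ is not polynomially bounded, then $\dim N^n\ge c\gamma^n$ for $n\gg0$, for some $c>0$ and $\gamma>1$.
\item If $N_\pol=0$, then for each $n$, the minimum of $\dim T^sx$ over all nonzero $x\in N^n$ tends to infinity with $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $a=m+1$ and $h_j=\dim H_1(N)^j$. Let $Y$ be a $T$-submodule of $N$, and set $b_j=\dim Y^j$. The kernel of $V\otimes Y\to Y$ lies in $H_1(N)$, and $V^a$ and $V^{a+1}$ are nonzero. Therefore
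\[
b_j\ge b_{j-a}+b_{j-a-1}-h_j\qquad\text{for all } j.
\]
Write $\sum c_jt^j=1/(1-t^a-t^{a+1})$. Induction on $j$ gives
\[
b_j\ge c_{j-i}b_i-\sum_{l=i+1}^jc_{j-l}h_l\qquad\text{for } j\ge i.
\]
Let $\gamma>1$ satisfy $\gamma^{-a}+\gamma^{-a-1}=1$. The recurrence for the $c_j$ shows that $c_j\le\gamma^j$ for all $j$. Since $c_j>0$ for $j\ge a^2$, it also yields an $\epsilon>0$ such that $c_j\ge\epsilon\gamma^j$ for $j\ge a^2$.

The function $\eta(i)=\sum_{l\ge1}\gamma^{-l}h_{i+l}$ is bounded by a polynomial in $i$ and is independent of $Y$. We have shown that
\begin{equation}\label{eq:threshold}
\epsilon\dim Y^i\ge\eta(i)+1\quad\Longrightarrow\quad \dim Y^j\ge\gamma^{j-i}\ \text{ for all } j\ge i+a^2.
\end{equation}
If $Y$ is not polynomially bounded, then the left side of \eqref{eq:threshold} holds for some $i$. Taking $Y=N$ proves (1).

For (2), let $0\ne x\in N^n$. The right $T$-module $U$ has a polynomially bounded basis. So if $Tx$ were polynomially bounded, $Ux$ would be too, contrary to $N_\pol=0$. Hence $Y=Tx$ satisfies the left side of \eqref{eq:threshold} for some $i$. For fixed $i$, this is a Zariski open condition on $x$, since it bounds from below the rank of a matrix that depends linearly on $x$. The space $N^n\setminus\{0\}$ is Noetherian, so finitely many of these open sets cover it. This proves (2).
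\end{proof}

\begin{lem}\label{lem:kernel}
If $N$ is admissible and $s>m$, then the kernel of the multiplication map $(T^s\oplus T^{s+1})\otimes_kN\to N$ is polynomially bounded.
\end{lem}

\begin{proof}
The right ideal $T^{\ge s}$ is free on the words of degree at least $s$ that have no proper initial segment of degree at least $s$. Every letter has degree at least $3$, so this basis includes all words of degree $s$ or $s+1$. The kernel in question thus embeds in
\[
\ker(T^{\ge s}\otimes_TN\to N)=\Tor_1^T(T/T^{\ge s},N).
\]
This is polynomially bounded, because $T/T^{\ge s}$ has finite length and $H_1(N)$ is polynomially bounded.
\end{proof}

\subsection{Elements that act injectively}

We use a known fact about locally linearly dependent operators; compare \cite{BS}.

\begin{lem}\label{lem:linear}
Let $X$ and $X'$ be finite dimensional vector spaces over an infinite field, and let $L\subseteq\Hom(X,X')$ be a subspace. If $\dim Lx\ge\dim X$ for all nonzero $x\in X$, then $L$ contains an injective map.
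\end{lem}

\begin{proof}
Choose $u\in L$ of maximal rank, and choose $x_1,\dots,x_l$ such that the $ux_i$ form a basis of $uX$. Suppose that $ux=0$ for some $x\ne0$. Then $l<\dim X$, so there is a $v\in L$ with $vx\notin uX$. For all but finitely many scalars $c$, the vectors $(u+cv)x_1,\dots,(u+cv)x_l,vx$ are independent. If also $c\ne0$, they all lie in the image of $u+cv$. This contradicts the choice of $u$.
\end{proof}

\begin{rem}\label{rem:open}
Let $N'\subseteq N$ be a submodule and $L\subseteq U^s$ a subspace. Suppose that $L$ contains an element injective on $(N')^n$ and an element injective on $(N/N')^n$. Both conditions are Zariski open and $k$ is infinite, so some element of $L$ satisfies both. That element is injective on $N^n$.
\end{rem}

\begin{prop}\label{prop:injective}
Let $N$ be admissible.
\begin{enumerate}
\item For each $n$ and all $s\gg0$, some element of $T^s$ is injective on $(N/N_\pol)^n$.
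\item For each sufficiently large $n$, there is an $s_0$ such that, for every multiple $s\ge s_0$ of $p$, some element of $U^s$ is injective on $N^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemmas~\ref{lem:growth}(2) and~\ref{lem:linear}.

For (2), fix a residue class $a$ modulo $p$. Call an admissible module \emph{good} if it satisfies (2) for $n\equiv a$. By Remark~\ref{rem:open}, extensions of good modules are good. The module $N/N_\pol$ is good by (1), and $N_\pol$ is Noetherian. It therefore suffices to find a nonzero good submodule in any nonzero, polynomially bounded, admissible module $N$.

Every submodule $Y$ of such an $N$ is admissible. By Lemma~\ref{lem:quasi}, there is an integer-valued polynomial $h_Y$ with $h_Y(j)=\dim Y^{a+pj}$ for $j\gg0$. If $h_Y=0$ for some $Y\ne0$, then $Y$ is good, and we are done.

Otherwise, the leading term of each such $h_Y$ has the form $ej^d/d!$ with $e$ a positive integer. Choose $Y\ne0$ with $(d,e)$ lexicographically least. Then all nonzero submodules of $Y$ have the same leading term. It follows that
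\begin{equation}\label{eq:mono}
\text{every nonzero degree $0$ map from a submodule of $Y$ to $Y$ is injective.}
\end{equation}
Indeed, if the kernel and the image were both nonzero, additivity of $h$ would give $e=2e$.

We show that $Y$ is good. Fix $n=a+pj$ so large that $\dim Y^n=h_Y(j)$, and let $x_1,\dots,x_b$ be a basis of $Y^n$. Let $L_i\subseteq U$ be the annihilator of $\{x_1,\dots,x_i\}$, with $L_0=U$, and set $Y_i=L_{i-1}x_i$.

Given $0\ne x\in Y^n$, let $i$ be the least index with $L_ix=0$. The rule $ux_i\mapsto ux$, for $u\in L_{i-1}$, is a well-defined nonzero homomorphism $Y_i\to Y$. By \eqref{eq:mono} it is injective. Hence
\[
\dim U^sx\ge\min\{\dim Y_i^{n+s} : Y_i\ne0\}\qquad\text{for all } s.
\]
The right side does not depend on $x$. As $s$ tends to infinity through multiples of $p$, it eventually equals $e=b$ if $d=0$, and it tends to infinity if $d>0$. In either case Lemma~\ref{lem:linear} applies.
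\end{proof}

\section{Periodicity of ideals of minors over generalized Golod rings}\label{sec:periodicity}

Fix an $R$-module $M$ of infinite projective dimension; for the other modules there is nothing to prove. Write $N=\Ext_R(M,k)$ and $\I^r_n=\I^r_n(M)$, and let $(D,\delta)$ be as in \S\ref{sec:operators}. We will first prove periodicity for the larger ideals
\[
\J^r_n=\sum_{i=0}^r\fa^i\,\I^{r-i}_n.
\]

\subsection{Containments between ideals of minors}

\begin{lem}\label{lem:ascent}
Let $\fe$ be an ideal, and let $\theta\colon D\to D$ be a map of degree $s$ with $\delta\theta\equiv\pm\theta\delta\pmod{\fe}$. If $\theta$ induces an injective map on $N^n$, then $\I^r_n\subseteq\sum_{i=0}^r\fe^i\I^{r-i}_{n+s}$ for all $r$. In particular, if $\fe=\fa$, then $\J^r_n\subseteq\J^r_{n+s}$.
\end{lem}

\begin{proof}
The map $\theta\colon D^n\to D^{n+s}$ has a left inverse $\rho$, so $\delta_n\equiv\pm\rho\,\delta_{n+s}\theta\pmod\fe$. Expand the minors of $\delta_n$ by multilinearity, and apply the Cauchy--Binet formula.
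\end{proof}

\begin{rem}\label{rem:noeth}
Let $(J_n)$ be a sequence of ideals and $c$ a positive integer. Suppose that each sufficiently large $n$ satisfies $J_n\subseteq J_{n+s}$ for all sufficiently large multiples $s$ of $c$. Then the sequence is eventually $c$-periodic. Indeed, the sum of the $J_n$ over all large $n$ in one residue class is finitely generated. It is therefore contained in, and so equal to, every sufficiently late term of that class.
\end{rem}

\subsection{Absorbing the error term}

Let $\ell_j$ denote the length of $R/\m^j$. A bar denotes base change to the ring $\bar R$ of the next lemma.

\begin{lem}\label{lem:artinian}
Let $\Delta$ be an $(r-1)\times(r-1)$ minor of $\delta_n$, and let $\fe$ be an ideal such that $\Delta\fe\not\subseteq\I^r_n+\m^j$. There is a quotient $\bar R$ of $R/(\I^r_n+\m^j)$ with the following properties.
\begin{enumerate}
\item $\Delta\fe\bar R$ is a simple module, generated by an element $\sigma$.
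\item The image of $\Delta\delta_n$ in $\bar D^n$ has length at most $(r-1)\ell_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the ideals that contain $\I^r_n+\m^j$ and do not contain $\Delta\fe$, choose a maximal one. Let $\bar R$ be the quotient by it. Every nonzero ideal of $\bar R$ contains $\Delta\fe\bar R$, which proves (1). The $r\times r$ minors of $\delta_n$ vanish in $\bar R$. By Cramer's rule, every column of $\Delta\delta_n$ is then a linear combination of the $r-1$ columns of $\delta_n$ that define $\Delta$. This proves (2).
\end{proof}

Since $\sigma$ generates a simple ideal, multiplication by $\sigma$ identifies $N=\bar D\otimes k$ with $\sigma\bar D$.

\begin{prop}\label{prop:absorb}
Assume that $M$ has infinite complexity. For all $r,j\ge1$, we have
\[
\fa\,\I^{r-1}_n\subseteq\I^r_n+\m^j\qquad\text{for } n\gg0.
\]
\end{prop}

\begin{proof}
The ideal $\fa$ is finitely generated. So it suffices to fix $z$ with $|z|\ge m$ and to prove the containment with $\fe=(a_{yz})_y$ in place of $\fa$. Set $s=|z|+1$, and let $\kappa(n)$ be the dimension of the kernel of
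\[
(T^s\otimes N^{n-s})\oplus(T^{s+1}\otimes N^{n-s-1})\to N^n.
\]

Suppose that the containment fails for some $n>s+1$. Choose $\Delta$, $\bar R$, and $\sigma$ as in Lemma~\ref{lem:artinian}. By Proposition~\ref{prop:operators}, on $\bar D^{n-s-1}$ we have
\[
\Delta\delta_n\theta_z-(-1)^s\theta_z\Delta\delta_{n-s}=-\sum_y\Delta a_{yz}\theta_y.
\]
The coefficients $\Delta a_{yz}$ lie in $k\sigma$ and are not all zero. So the right side is $\sigma$ times multiplication by a nonzero element $\mu\in\pi^{s+1}\subseteq T^{s+1}$. Consequently,
\begin{equation}\label{eq:contain}
\sigma\mu N^{n-s-1}\subseteq \Delta\delta_n(\bar D^{n-1})+\theta_z(\bar D^{n-s}).
\end{equation}

Write $\bar D^{n-s}=D'\oplus D''$, where $D''$ is a free summand lifting the kernel of $\zeta_z$ on $N^{n-s}$. The rank of $D''$ is at most $\kappa(n)$. The map $\theta_z$ is split injective on $D'$. Hence $C=\bar D^n/\theta_z(D')$ is free, and $C\otimes k=N^n/\zeta_zN^{n-s}$.

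We compare the images in $C$ of the two sides of \eqref{eq:contain}. The image of the right side has length at most $(r-1+\kappa(n))\ell_j$. The image of the left side is isomorphic to the image of
\[
\mu\colon N^{n-s-1}\to N^n/\zeta_zN^{n-s},
\]
and the kernel of this map has dimension at most $\kappa(n)$. Therefore
\[
\dim N^{n-s-1}\le\kappa(n)+(r-1+\kappa(n))\ell_j.
\]
The right side is bounded by a polynomial in $n$, by Lemma~\ref{lem:kernel}. The left side grows exponentially, by Lemma~\ref{lem:growth}(1). So the inequality holds for only finitely many $n$.
\end{proof}

\begin{rem}\label{rem:AR}
Let $J$ be an ideal. By the Artin--Rees Lemma, there is a $j$ such that $\m^j\cap J\subseteq\m J$. For this $j$, any ideal $J'$ with $J'\subseteq J\subseteq J'+\m^j$ satisfies $J=J'+\m J$, and hence equals $J$.
\end{rem}

\begin{cor}\label{cor:equal}
If $M$ has infinite complexity and the sequence $(\J^r_n)_n$ is eventually periodic, then $\I^r_n=\J^r_n$ for $n\gg0$.
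\end{cor}

\begin{proof}
Repeated use of Proposition~\ref{prop:absorb} gives, for each $j$, containments $\I^r_n\subseteq\J^r_n\subseteq\I^r_n+\m^j$ for $n\gg0$. Apply Remark~\ref{rem:AR} to each of the finitely many eventual values of $\J^r_n$.
\end{proof}

\subsection{The periodicity theorems}

\begin{thm}\label{thm:main}
Assume $(*)$, and let $r\ge1$. Then $\J^r_n=\J^r_{n+p}$ for $n\gg0$. If $M$ has infinite complexity, then $\I^r_n=\I^r_{n+p}$ for $n\gg0$.
\end{thm}

\begin{proof}
Fix a sufficiently large $n$. For all sufficiently large multiples $s$ of $p$, Proposition~\ref{prop:injective}(2) provides an element of $U^s$ that is injective on $N^n$. Lemmas~\ref{lem:lift} and~\ref{lem:ascent} then give $\J^r_n\subseteq\J^r_{n+s}$. The first claim follows from Remark~\ref{rem:noeth}, and the second from Corollary~\ref{cor:equal}.
\end{proof}

The first claim shows that the ideals $\I^r_n+\fa$ are eventually $p$-periodic for every module, including those of finite complexity.

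\begin{thm}\label{thm:powers}
Assume that $P^R_k(t)$ has no pole at $1$. There is an ideal $\fb\supseteq\fa$ such that, for each $r\ge1$, we have $\I^r_n=\fb^r$ for $n\gg0$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:quasi}, the module $N_\pol$ is finite dimensional. In particular, $M$ has infinite complexity. Choose $n_0\ge1$ such that $N_\pol$ vanishes in degrees at least $n_0$, and set
\[
\fb=\fa+\sum_{i\ge n_0}\I^1_i.
\]
We claim that, for all $i\ge n_0$ and $r,j\ge1$,
\begin{equation}\label{eq:claim}
\I^1_i\,\I^{r-1}_n\subseteq\I^r_n+\m^j\qquad\text{for } n\gg0.
\end{equation}

Take $n>i$ so large that the containment in Proposition~\ref{prop:absorb} holds, and suppose that \eqref{eq:claim} fails for $n$. Apply Lemma~\ref{lem:artinian} with $\fe=\I^1_i$. Then $\Delta\fa\bar R=0$. Moreover, there are $v\in\bar D^{i-1}$ and $0\ne x\in N^i$ such that $\Delta\delta_iv=\sigma x$.

Given $u\in T^{n-i}$, choose a map $\theta$ as in Lemma~\ref{lem:lift} that induces $u$ on $N^i$. Since $\Delta$ kills $\fa\bar R$, we have
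\[
\Delta\delta_n\theta v=\pm\theta\Delta\delta_iv=\pm\sigma ux.
\]
Thus $\dim T^{n-i}x\le(r-1)\ell_j$. The image of $x$ in $N/N_\pol$ is nonzero. By Lemma~\ref{lem:growth}(2), such an inequality is possible for only finitely many $n$, even though $x$ may vary with $n$. This proves \eqref{eq:claim}.

Since $\fb$ is finitely generated, Proposition~\ref{prop:absorb} and \eqref{eq:claim} give $\fb\I^{r-1}_n\subseteq\I^r_n+\m^j$ for $n\gg0$. Induction on $r$ now yields $\I^r_n\subseteq\fb^r\subseteq\I^r_n+\m^j$ for $n\gg0$, and Remark~\ref{rem:AR} finishes the proof.
\end{proof}

\begin{thm}\label{thm:deform}
Let $R=Q/(f_1,\dots,f_c)$, where $Q$ is a generalized Golod ring such that $P^Q_k(t)$ has no pole at $1$, and $f_1,\dots,f_c$ is a regular sequence. Then, for each $r\ge1$, we have $\I^r_n=\I^r_{n+2}$ for $n\gg0$.
\end{thm}

\begin{proof}
We may assume that $Q$ is complete with infinite residue field; let $\mathfrak q$ be its maximal ideal. Factoring out a regular element not in $\mathfrak q^2$ leaves $\pi^{\ge2}(Q)$ unchanged and divides $P^Q_k(t)$ by $1+t$. So we may assume that every $f_j$ lies in $\mathfrak q^2$.

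A minimal model of $R$ is then obtained from one of $Q$ by adjoining variables $z_1,\dots,z_c$ of degree $1$, with $\partial z_j$ a lift of $f_j$. These variables occur in the differential of no variable. Set $\chi_j=\zeta_{z_j}$. Then $\pi^{\ge2}(R)$ is the product of $\pi^{\ge2}(Q)$ and the abelian Lie algebra spanned by the $\chi_j$. Thus $R$ is automatically generalized Golod, with the same algebra $T$ as $Q$, and
\[
U=U_Q\otimes_k k[\chi_1,\dots,\chi_c],
\]
where $U_Q$ is the algebra attached to $Q$. By Proposition~\ref{prop:operators}(2), the operators $\theta_{z_j}$ commute with $\delta$.

The module $Y=N_\pol/(\chi_1,\dots,\chi_c)N_\pol$ is admissible and polynomially bounded. The central elements $\chi_j$ kill $Y$, and so they kill $H_0(Y)$ and $H_1(Y)$. Hence $Y$ is admissible over $U_Q$. By Lemma~\ref{lem:quasi}, applied to $Q$, it is finite dimensional. So $N_\pol$ is finitely generated over $k[\chi_1,\dots,\chi_c]$. By prime avoidance, some linear combination $\chi$ of the $\chi_j$ is injective on $(N_\pol)^n$ for all $n\gg0$.

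If $M$ has finite complexity, then $N=N_\pol$. Lemma~\ref{lem:ascent} with $\fe=0$ gives $\I^r_n\subseteq\I^r_{n+2}$ for $n\gg0$, and these chains stabilize.

Suppose that $M$ has infinite complexity, and fix a large $n$. By Proposition~\ref{prop:injective}(1) and Remark~\ref{rem:open}, for every even $s\gg0$ the space $k\chi^{s/2}+T^s$ contains an element that is injective on $N^n$. This element lifts to an operator that commutes with $\delta$ modulo $\fa$. Hence $\J^r_n\subseteq\J^r_{n+s}$. Now apply Remark~\ref{rem:noeth} and Corollary~\ref{cor:equal}.
\end{proof}

\section{Counterexamples to periodicity and to \texorpdfstring{$2$}{2}-periodicity}\label{sec:examples}

We use the following fact about exact zero-divisors \cite[\S\S5--6]{AHS}. If $z,z'\in\m\setminus\m^2$ generate each other's annihilators, then
\begin{equation}\label{eq:ezd}
\pi^{\ge3}(R)\cong\pi^{\ge3}(R/(z))\qquad\text{and}\qquad P^R_k(t)=P^{R/(z)}_k(t)/(1-t).
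\end{equation}
In particular, if $R/(z)$ is Golod, then $R$ is generalized Golod with $m=2$.

\subsection{The hypotheses of the main theorem}

The first example is a monomial variant of the construction of Gasharov and Peeva \cite{GP}.

\begin{ex}\label{ex:sharp}
Let $\alpha\in k^\times$ have infinite order, and let
\[
R_1=k[x_1,\dots,x_4]/(x_1^2,x_2^2,x_3^2,x_4^2,x_1x_3,x_1x_4,x_2x_4).
\]
This ring has length $8$. For $c\ne0$ we have $(x_2+cx_3)\m=\m^2$, so the ideal $(x_2+cx_3)$ has length $4$. It follows that $x_2+cx_3$ and $x_2-cx_3$ generate each other's annihilators.

The maximal ideal of $R_1/(x_2+x_3)$ has square zero, so that ring is Golod. By \eqref{eq:ezd}, the ring $R_1$ has $m=2$ and $\Den_{R_1}(t)=(1+t)^4(1-t)(1-3t)$. So every $R_1$-module of infinite complexity has eventually $2$-periodic ideals of minors.

On the other hand, the matrices
\[
d_n=\begin{pmatrix}x_2+(-1)^nx_3&(-1)^nx_1+\alpha^nx_4\\0&x_2+(-1)^n\alpha x_3\end{pmatrix},\qquad n\in\Z,
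\]
form a complex. It is exact, being an extension of two exact complexes of rank one. For $M_1=\coker d_1$, the ideals
\[
\I^1_n(M_1)=(x_2,\ x_3,\ x_1+(-\alpha)^nx_4)
\]
are pairwise distinct. Thus Theorem~\ref{intro1} fails for modules of finite complexity.

Now set $R_2=R_1[u,v]/(u,v)^2$ and $M_2=(M_1\otimes_{R_1}R_2)\oplus R_2/(u,v)$. This module has infinite complexity, and the ideals $\I^1_n(M_2)=\I^1_n(M_1)R_2+(u,v)$ are pairwise distinct. Thus Theorem~\ref{intro1} also fails without the generalized Golod hypothesis.
\end{ex}

\begin{rem}\label{rem:period}
Let $R$ be as in Theorem~\ref{intro1} and not a complete intersection. Then $R[[y]]$ satisfies the same hypotheses. Given an $R$-module $L$, regard it as an $R[[y]]$-module killed by $y$, and set $M=L\oplus k[[y]]$. This module has infinite complexity.

Modulo $\m R[[y]]$, the $n$th differential in the resolution of $M$ consists of $y$ times an identity matrix of size $\beta^R_{n-1}(L)$, bordered by zeros. So $\I^r_n(M)\not\subseteq\m R[[y]]$ if and only if $\beta^R_{n-1}(L)\ge r$. Any period valid in Theorem~\ref{intro1} for $R[[y]]$ is therefore an eventual period of every bounded Betti sequence over $R$.
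\end{rem}

\subsection{Rings with a common period greater than \texorpdfstring{$2$}{2}}

\begin{thm}\label{thm:higher}
Let $R$ be the ring of Theorem~\ref{intro3}, of characteristic $q>0$.
\begin{enumerate}
\item If $M$ has infinite complexity, then its ideals of minors are eventually $2$-periodic.
\item If $M$ has finite complexity, then its minimal free resolution is eventually $2q$-periodic.
\item There is a module $M$ such that, for $n\ge1$, we have $\I^1_{2n}(M)\subseteq(x,y,z,w_1)$ if and only if $q$ divides $n$.
\end{enumerate}
\end{thm}

\begin{proof}
The ring $R$ is the trivial extension $Q\ltimes W$, where $Q=k[[x,y,z]]/(z^2)$ and $W=(w_1,w_2)$. Define endomorphisms $X,Y$ of $Qw_1\oplus Qw_2\cong Q^2$ by
\[
Xw_1=w_2,\qquad Yw_1=w_1,\qquad Xw_2=Yw_2=0.
\]
The maps $x-zX$ and $y-zY$ commute, because $z^2=0$. Their Koszul complex $G$ has $H_0(G)=W$, and it is acyclic modulo $z$. So $G$ is a minimal $Q$-free resolution of $W$, with ranks $2,4,2$, and $W$ is flat over $k[z]/(z^2)$. In particular, $z$ generates its own annihilator in $R$.

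\smallskip
(1) The ring $R/(z)$ is the fiber product of the Golod rings $k[[x,y]]$ and $k[w_1,w_2]/(w_1,w_2)^2$. It is therefore Golod \cite{Les}, and the reciprocal of its Poincar\'e series is $(1+t)^{-2}-2t$ \cite{DK}. By \eqref{eq:ezd}, the ring $R$ has $m=2$ and
\[
\Den_R(t)=(1+t)^3(1-t)\bigl(1-2t(1+t)^2\bigr).
\]
No zero of the last factor is an algebraic integer. Hence $p(R)=2$, and Theorem~\ref{intro1} applies.

\smallskip
(2) Let $(F,d)$ be the minimal free resolution of $M$, and set $(F',d')=Q\otimes_RF$. As graded modules, $F=F'\oplus(W\otimes_QF')$. The differential is the $R$-linear extension of $d'+\phi$, where $\phi\colon F'\to W\otimes_QF'$ is a chain map of degree $-1$.

Every complex of free $Q$-modules has an Eisenbud operator $\tau$ of degree $-2$, and these operators commute with chain maps up to homotopy \cite[\S1]{Eis80}. On $G\otimes_Q F'$, the operator is $\tau\otimes1+1\otimes\tau$. Its $q$th power is $1\otimes\tau^q$, because the characteristic is $q$ and $\tau^2=0$ on $G$.

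The map $\phi$ lifts along the surjective quasi-isomorphism $G\otimes_Q F'\to W\otimes_Q F'$. Therefore
\[
\phi\tau^q-(1\otimes\tau^q)\phi=hd'-(1\otimes d')h
\]
for some $h\colon F'\to W\otimes_Q F'$ of degree $-2q$. This equation says that the $R$-linear extension $\eta$ of $\tau^q+h$ is a chain map $F\to F$ of degree $-2q$.

Let $C$ be the cone of $\eta$. Then $C'=Q\otimes_RC$ is the cone of $\tau^q$. Hence the cohomology operator $\chi$ of $Q$ acts nilpotently on $\Ext_Q(C',k)$. It also acts nilpotently on
\[
\Ext_Q(W\otimes_Q C',k)\cong\Ext_Q(W,k)\otimes_k\Ext_Q(C',k).
\]
From the exact sequence $0\to W\otimes_Q C'\to C\to C'\to0$, we see that $\chi$ is nilpotent on $\Ext_Q(C,k)$. But $C$ has bounded, finitely generated homology over the hypersurface $Q$, so $\chi$ is bijective on $\Ext_Q(C,k)$ in large degrees \cite{Eis80}. Thus $\Ext^n_Q(C,k)=0$ for $n\gg0$.

Set $b_n=\dim\Ext^n_Q(C',k)$. The same exact sequence now gives
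\[
b_n=2b_{n-1}+4b_{n-2}+2b_{n-3}\qquad\text{for } n\gg0.
\]
Since $M$ has finite complexity, the $b_n$ are bounded by a polynomial, and so they vanish for $n\gg0$. Hence $\eta\otimes k$, and therefore $\eta$, is an isomorphism in large degrees.

\smallskip
(3) Let $\Lambda$ be the exterior algebra on $e_1,e_2$ over $k$. Let $\xi_i$ be left multiplication by $e_i$, and let $\omega$ act on $\Lambda^j$ as $(-1)^j$. These operators anticommute pairwise, and $\xi_i^2=0$. Setting $\omega'=\xi_2+\omega$, we have $\omega^2=\omega'^2=1$.

The operator $\Phi=x\xi_1+y\xi_2+z\omega$ satisfies $\Phi^2=z^2$ over $k[[x,y,z]]$. It therefore defines a doubly infinite exact complex $F'$ with every term equal to $Q\otimes_k\Lambda$. The complex $W\otimes_QF'$ is also exact, since $W$ has finite projective dimension.

Choose $A_0\in\operatorname{End}_k\Lambda$ with $A_0(e_1e_2)=1$, and set $B_0=0$. Define $A_n$ and $B_n$ for all $n\in\Z$ by
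\begin{equation}\label{eq:rec}
\omega'A_{n+1}+A_n\omega'=0,\qquad \xi_1A_{n+1}+A_n\xi_1+\omega B_{n+1}+B_n\omega=0.
\end{equation}
Let $d_n=\Phi+w_1A_n+w_2B_n$, acting on $R\otimes_k\Lambda$. The relations of $R$ give
\[
w_1\Phi=zw_1\omega'+zw_2\xi_1\qquad\text{and}\qquad w_2\Phi=zw_2\omega,
\]
so \eqref{eq:rec} implies $d_nd_{n+1}=0$. The resulting minimal complex is an extension of $F'$ by $W\otimes_Q F'$, and so it is exact. Set $M=\coker d_1$.

From \eqref{eq:rec} we obtain $A_{n+2}=A_n$ and $B_{2n}=nB$, where
\[
B=(\xi_1A_1+A_0\xi_1)\omega-\omega(\xi_1A_0+A_1\xi_1).
\]
The vector $v=e_1e_2$ is killed by $\xi_1$ and is fixed by $\omega$ and $\omega'$. Also $A_1v=-\omega'(1)=-e_2-1$. Hence
\[
Bv=\xi_1A_1v-\omega\xi_1A_0v=(-e_1e_2-e_1)+e_1=-v,
\]
and so $B\ne0$. Over $R/(x,y,z,w_1)=k[w_2]/(w_2^2)$, the matrix $d_{2n}$ becomes $nw_2B$. This vanishes if and only if $q$ divides $n$.
\end{proof}

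\section{Applications of the periodicity theorems}\label{sec:applications}

We first record some familiar rings that satisfy the hypotheses of Theorem~\ref{intro2}. Part (3) below shows in particular that no ring as in \cite[Question 1.5]{BDS} exists.

\begin{cor}\label{cor:classes}
Both conclusions of Theorem~\ref{intro2} hold when $Q$ is one of the following:
\begin{enumerate}
\item a Golod ring that is not a hypersurface;
\item a compressed Artinian Gorenstein ring of embedding dimension $e\ge3$ and socle degree $s$, where $2\le s\ne3$.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item if $R$ has codepth at most $3$, or is Gorenstein of codepth $4$, then every $R$-module has eventually $2$-periodic ideals of minors.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (2), let $b(t)$ be the Poincar\'e series of $\widehat Q$ over the regular ring in a minimal Cohen presentation, and let $e$ be the embedding dimension.

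In case (1), we have $(1+t)^e/P^Q_k(t)=1-t(b(t)-1)$. This vanishes at $t=1$ only for a singular hypersurface.

In case (2), Rossi and \c{S}ega \cite[Theorem 5.1]{RS} prove that $Q$ is a Golod homomorphic image of a hypersurface, and that
\[
(1+t)^e/P^Q_k(t)=1-t(b(t)-1)+t^{e+1}(1+t).
\]
The value at $t=1$ is $4-b(1)$, which is negative.

The rings in (3) are generalized Golod \cite{AKM,Avr94}. For these rings, if $P^R_k(t)$ has a pole at $1$, then $\widehat R$ is the quotient of a complete local ring by a regular element in the square of its maximal ideal \cite[3.1]{Avr89}; see also \cite[\S2]{Sega}. That ring has smaller codepth. By induction, $\widehat R$ has the form required in Theorem~\ref{intro2}(2).
\end{proof}

Socle degree $3$ has to be excluded in (2), since the Gorenstein ring of Gasharov and Peeva \cite{GP} is compressed with Hilbert function $(1,5,5,1)$.

Finally, we treat the question of Dao and Eisenbud on sums of consecutive ideals of minors \cite[Question 1.1]{BDS}, and we extend \cite[Corollary 1.7]{BDS}.

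\begin{cor}
Let $R$ and $M$ be as in Theorem~\ref{intro1}, and set $p=p(R)$.
\begin{enumerate}
\item For each $r$, the sum $\I^r_{n+1}(M)+\dots+\I^r_{n+p}(M)$ is independent of $n$ for $n\gg0$. The number of summands depends only on $R$.
\item Writing $\beta_n$ for the Betti numbers of $M$, we have
\[
\textstyle\bigwedge^{\beta_n}\Syz_n(M)\cong\bigwedge^{\beta_{n+p}}\Syz_{n+p}(M)\qquad\text{for } n\gg0.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows at once from Theorem~\ref{intro1}. So does part (2), because $\bigwedge^{\beta_n}\Syz_n(M)\cong R/\I^1_{n+1}(M)$, as observed in \cite[\S6]{BDS}.
\end{proof}

\begin{thebibliography}{CDDJK25}

\bibitem[Avr84]{Avr84} L.~L. Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque \textbf{113--114} (1984), 15--43.

\bibitem[Avr86]{Avr86} L.~L. Avramov, \emph{Golod homomorphisms}, Lecture Notes in Math., vol. 1183, Springer, 1986, pp.~59--78.

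\bibitem[Avr89]{Avr89} L.~L. Avramov, \emph{Homological asymptotics of modules over local rings}, Commutative algebra (Berkeley, 1987), MSRI Publ., vol.~15, Springer, 1989, pp.~33--62.

\bibitem[Avr94]{Avr94} L.~L. Avramov, \emph{Local rings over which all modules have rational Poincar\'e series}, J. Pure Appl. Algebra \textbf{91} (1994), 29--48.

\bibitem[Avr98]{Avr98} L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol. 166, Birkh\"auser, 1998, pp.~1--118.

\bibitem[AH\c{S}13]{AHS} L.~L. Avramov, I.~B. Henriques, and L.~M. \c{S}ega, \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612.

\bibitem[AKM88]{AKM} L.~L. Avramov, A.~R. Kustin, and M.~Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra \textbf{118} (1988), 162--204.

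\bibitem[BR86]{BR} J.~Backelin and J.-E. Roos, \emph{When is the double Yoneda Ext-algebra of a local Noetherian ring again Noetherian?}, Lecture Notes in Math., vol. 1183, Springer, 1986, pp.~101--119.

\bibitem[B\v{S}99]{BS} M.~Bre\v{s}ar and P.~\v{S}emrl, \emph{On locally linearly dependent operators and derivations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1257--1275.

\bibitem[BI23]{BI} B.~Briggs and S.~B. Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023), 291--310.

\bibitem[BDS23]{BDS} M.~K. Brown, H.~Dao, and P.~Sridhar, \emph{Periodicity of ideals of minors in free resolutions}, arXiv:2306.00903.

\bibitem[BF03]{BF} R.-O. Buchweitz and H.~Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. \textbf{137} (2003), 135--210.

\bibitem[CDDJK25]{CDDJK} T.~Chau, M.~DeBellevue, S.~Dey, O.~Javadekar, and G.~Krishnamoorthy, \emph{Extremal behavior of ideals of minors}, arXiv:2507.05225.

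\bibitem[DK75]{DK} A.~Dress and H.~Kr\"amer, \emph{Bettireihen von Faserprodukten lokaler Ringe}, Math. Ann. \textbf{215} (1975), 79--82.

\bibitem[Eis80]{Eis80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[GP90]{GP} V.~N. Gasharov and I.~V. Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem[Hal87]{Hal} S.~Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. \textbf{62} (1987), 646--653.

\bibitem[IMT25]{IMT} S.~B. Iyengar, S.~Maitra, and T.~Tribone, \emph{Unstable elements in cohomology and a question of Lescot}, arXiv:2507.23213.

\bibitem[Les83]{Les} J.~Lescot, \emph{La s\'erie de Bass d'un produit fibr\'e d'anneaux locaux}, Lecture Notes in Math., vol. 1029, Springer, 1983, pp.~218--239.

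\bibitem[Put24]{Put} T.~J. Puthenpurakal, \emph{Resolutions over strict complete intersections}, arXiv:2409.11877.

\bibitem[R\c{S}14]{RS} M.~E. Rossi and L.~M. \c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. \textbf{259} (2014), 421--447.

\bibitem[\c{S}eg03]{Sega} L.~M. \c{S}ega, \emph{Vanishing of cohomology over Gorenstein rings of small codimension}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2313--2323.

\bibitem[Sun98]{Sun} L.-C. Sun, \emph{Growth of Betti numbers of modules over generalized Golod rings}, J. Algebra \textbf{199} (1998), 88--93.

\end{thebibliography}
\end{document}
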